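\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lin}{\mathrm{Lin}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{\scshape Gaussian Equivalence for Every Eigenvalue\\ of the Conjugate Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

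\begin{document}
\maketitle

\begin{abstract}
We study the individual eigenvalues of the Conjugate Kernel $M=\frac1mYY^\top$, where $Y=f(WX/\sqrt d)$ is the output of a random layer of a neural network. We prove that all of them, from the largest outlier to the bottom of the spectrum, are asymptotically those of a linear Gaussian model. This holds at every polynomial scaling of the dimensions and for non-smooth activations such as ReLU. The data may have i.i.d.\ entries or be concentrated vectors, such as the output of a deep network. On the sphere the sample size may be exponential in the dimension. We deduce an explicit variational formula for the largest eigenvalues, a phase transition for a growing number of outliers, and the overlaps of isolated outlying eigenvectors. These results follow from one theorem on arbitrary matrices $(F(w_i,x_j))$ under an incoherence condition.
\end{abstract}

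\section{Introduction}

A layer of a feed-forward neural network maps a data matrix $X\in\R^{d\times m}$ to $Y=f(WX/\sqrt d)$. Here $W\in\R^{n\times d}$ holds the weights and the activation function $f$ acts on each entry. The matrix $M=\frac1mYY^\top$ is the Conjugate Kernel of the layer. When the output weights are trained, the largest eigenvalues of $M$ and their eigenvectors determine what is learned first, and the smallest ones determine the cost of fitting the data.

The guiding principle for such matrices is \emph{Gaussian equivalence}: the spectrum should be that of a linear model built from independent Gaussian matrices. For the empirical eigenvalue distribution (e.e.d.), this goes back to \cite{EK10,CS13} in the case of kernel matrices. For the Conjugate Kernel with $d,n,m$ proportional, it was developed in \cite{PW17,LLC18,Pe19,FW20,BP21}. The e.e.d.\ ignores any $o(n)$ eigenvalues. Benigni and P\'ech\'e \cite{BP22} showed that the linear model must be corrected by a finite rank term, depending on the kurtoses of $W$ and $X$, in order to give the largest eigenvalue. They left the second outlier and the eigenvectors open. Their work raises a broader question: is there one Gaussian model which gives \emph{every} eigenvalue, whatever the activation, the data and the scaling?

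Much has since been learned in the proportional regime. The propagation of spikes through deep networks is described in \cite{WWF24}. For Gaussian weights and Gaussian mixture data, \cite{CWKM26} finds both outliers of \cite{BP22} with their eigenvectors, and also treats a spike at quadratic sample size. Local laws \cite{FMPW26,MM26} and Tracy--Widom limits \cite{CL26,MFM26,MYZ26} are known for independent columns with bounded covariance whose quadratic forms concentrate on the scale of the Frobenius norm, up to a radial term in \cite{MYZ26}. These hypotheses are in general false when $n,m\gg d$. The covariance then has many diverging eigenvalues, and already the quadratic form $x_1^2\|x\|^2$ of the feature vector $x\otimes x$ fluctuates on the scale $d$ rather than $\sqrt d$.

Less is known when $n$ and $m$ are powers of $d$, which is the regime where random features learn general nonlinear functions. The singular values of $Y$ are described in \cite{MMM22} under hypercontractivity and a spectral gap, when $n$ and $m$ have different polynomial orders. The e.e.d.\ and the test error on the sphere are obtained in \cite{HLM24}. For symmetric inner-product kernel matrices, see \cite{LY22} for the e.e.d.\ and \cite{KNH24}, which follows \cite{FM19}, for extreme eigenvalues.

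Here we answer the question for a large class of models. The Gaussian model is obtained from the singular value decomposition of the \emph{function} $f(\langle w,x\rangle/\sqrt d)$, by replacing the singular functions with independent Gaussian variables. The dependence on the kurtoses found in \cite{BP22} is carried by the singular values, and so is every other first order effect of the distributions. For a fixed kernel, it is classical that a sampled matrix approximates the spectrum of the integral operator \cite{KG00}. Our theorem describes what replaces this when the number of relevant singular values is comparable to $n$.

Section \ref{s:res} contains the results and the strategy. Section \ref{s:pre} reduces the problem to computing the index of a block matrix. Section \ref{s:mart}, the core of the paper, computes this index with a matrix martingale. Section \ref{s:count} deduces eigenvalue counts, and Section \ref{s:main} proves the theorems.

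\section{Model and results}\label{s:res}

Let $(\Omega_1,P_1)$ and $(\Omega_2,P_2)$ be probability spaces. Let $F\in L^2(P_1\otimes P_2)$ be real, with singular value decomposition
\[
F(w,x)=\sum_k s_ku_k(w)v_k(x),\qquad s_1\ge s_2\ge\dots>0,
\]
where $(u_k)$ and $(v_k)$ are orthonormal. Take independent samples $w_1,\dots,w_n$ from $P_1$ and $x_1,\dots,x_m$ from $P_2$. After transposing we may assume $n\le m$. Set
\[
Y_{ij}=F(w_i,x_j),\qquad M=\frac1mYY^\top,\qquad
Y_\Lin=\sum_ks_k\,\mathbf g_k\mathbf h_k^\top,\qquad M_\Lin=\frac1mY_\Lin Y_\Lin^\top,
\]
where $\mathbf g_k\in\R^n$ and $\mathbf h_k\in\R^m$ are independent standard Gaussian vectors. Eigenvalues are denoted by $\lambda_1\ge\dots\ge\lambda_n$. We put
\[
\ell_k=ns_k^2,
\]
with $\ell_k=0$ beyond the rank of $F$. All these objects may depend on $m$, and $m\to\infty$.

A random variable $\xi$ is \emph{$\delta$-negligible} if $\E(|\xi|-m^{-\delta})_+^2\le m^{-2-\delta}$. For instance, if $\E|\xi|^p\le m^{-3}$ for some $p\ge2$, then $\xi$ is $\frac1p$-negligible.

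\begin{definition}\label{d:inc}
The kernel $F$ is \emph{incoherent at level} $\tau=\tau_m>0$ if the following holds for a fixed $\delta>0$ and all large $m$.
\begin{enumerate}
\item[(A1)] One has $n\ge m^\delta$, $\ \sum_k\ell_k\le\tau m^{1/\delta}$ and $\ \sum_k\frac{\ell_k}{\ell_k+\tau}\le(1-\delta)n$.
\item[(A2)] Let $w,w'\sim P_1$ and $x,x'\sim P_2$ be independent. Let $g_k=g(\ell_k)$, where $g$ is any function with $|g(\ell)|\le\ell/(\ell+\tau)$. Then the following variables are $\delta$-negligible:
\begin{align*}
&\frac1n\sum_kg_k(u_k(w)^2-1),&&\frac1n\sum_kg_ku_k(w)u_k(w'),&&\frac1{\sqrt{nm}}\sum_kg_ku_k(w)v_k(x),\\
&\frac1m\sum_kg_k(v_k(x)^2-1),&&\frac1m\sum_kg_kv_k(x)v_k(x'),&&\frac1{\sqrt{m\tau}}\sum_{\ell_k\le\tau}s_ku_k(w)v_k(x).
\end{align*}
\end{enumerate}
\end{definition}

Condition (A1) fixes the resolution $\tau$. If $\|F\|_2$ is bounded, it allows a constant $\tau$. Condition (A2) says that the matrices sampled from spectral filters of $F$ have a nearly constant diagonal and no other large entry. It involves neither concentration of general quadratic forms nor a spectral gap.

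\begin{theorem}\label{t:all}
If $F$ is incoherent at level $\tau$, then
\[
\max_{1\le k\le n}\frac{|\lambda_k(M)-\lambda_k(M_\Lin)|}{\lambda_k(M_\Lin)+\tau}\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

The largest eigenvalues can be made explicit. For $\theta>\ell_{k+1}$ define
\[
\psi_k(\theta)=\frac1n\sum_{j>k}\frac{\ell_j}{\theta-\ell_j},\qquad
\rho_k(\theta)=\theta\,\bigl(1+\psi_k(\theta)\bigr)\Bigl(1+\frac nm\psi_k(\theta)\Bigr).
\]

\begin{theorem}\label{t:top}
Let $F$ be incoherent at level $\tau$ and let $k=k_m=o(n)$. Then
\begin{equation}\label{e:var}
\lambda_k(M)=\inf_{\theta>\ell_k}\rho_k(\theta)+o_\PP(\ell_k+\tau).
\end{equation}
Suppose also that, for a fixed $c>0$, one has $\ell_k\ge c\tau$, $\rho_k'(\ell_k)\ge c$ and $|\ell_j-\ell_k|\ge c\ell_k$ for all $j\ne k$. Then $\lambda_k(M)=(1+o_\PP(1))\rho_k(\ell_k)$, and a corresponding unit eigenvector $\mathbf e_k$ satisfies
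\begin{equation}\label{e:vec}
\langle\mathbf e_k,\mathbf u_k\rangle^2=\frac{\rho_k'(\ell_k)}{1+\frac nm\psi_k(\ell_k)}+o_\PP(1),\qquad\text{where }\mathbf u_k=\frac1{\sqrt n}\bigl(u_k(w_i)\bigr)_{i\le n}.
\end{equation}
\end{theorem}

We now return to neural networks. We say that a random vector $x$ is \emph{$K$-concentrated} if $\|h(x)-\E h(x)\|_p\le C_pK$ for every $1$-Lipschitz function $h$ and every $p$.

\begin{theorem}\label{t:mod}
Let $F(w,x)=f(\langle w,x\rangle/\sqrt d)$ with $w,x\in\R^d$ and $f$ fixed. Let $c,C>0$ be arbitrary constants. In each of the following cases $\|F\|_2$ is bounded and $F$ is incoherent at level $\tau=1+2\|F\|_2^2$.
\begin{enumerate}
\item[(a)] One has $d^c\le n\le m\le d^C$. Each of $w$ and $x$ has i.i.d.\ entries, with a fixed centered law having all moments. Moreover $|f(t)-f(t')|\le C(1+|t|)^C|t-t'|^c$ whenever $|t-t'|\le1$.
\item[(b)] One has $d^c\le n\le m\le d^C$ and $f$ is Lipschitz. The vector $w$ is centered and $1$-concentrated. The vector $x$ is $d^{1/2-c}$-concentrated, with $\|\E x\|\le d^{1/2-c}$ and $\E\|x\|^2\le Cd$.
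\item[(c)] One has $m^c\le n\le m\le e^{Cd}$. Both $w$ and $x$ are uniform on the sphere of radius $\sqrt d$, and $f$ is measurable with polynomial growth.
\end{enumerate}
In case {\rm(c)}, $F$ is incoherent at every level $\tau\ge m^{-o(1)}$ which satisfies {\rm(A1)}.
\end{theorem}

Case (b) contains anisotropic and spiked Gaussian data. It also contains deep networks. Pass a standard Gaussian vector of $\R^{d_0}$ through a fixed number of layers $y\mapsto f_l(W_ly/\sqrt{d_{l-1}})$, with $f_l$ odd and Lipschitz and $d_0\le d_1\le\dots\le d_L=d\le d_0^C$. If the $W_l$ are any deterministic matrices with $\|W_l\|\le C\sqrt{d_l}$, the resulting map is odd and $O(\sqrt{d/d_0})$-Lipschitz. Its output $x$ therefore satisfies (b), and $M$ is the Conjugate Kernel of the next layer. Gaussian hidden weights are covered by conditioning on them.

\paragraph{An example.} Take $f(t)=(t^2-1)/\sqrt2$, as in the simulations of \cite{BP22}, and i.i.d.\ entries of variance one. Let $\kappa_w$ and $\kappa_x$ be the kurtoses minus one. Writing $w_a,x_a$ for the coordinates, $\hat w_a=w_a^2-1$ and $\hat x_a=x_a^2-1$, we have
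\[
\sqrt2\,d\,F(w,x)=2\sum_{a<b}w_aw_bx_ax_b+\sum_a(\hat w_a\hat x_a+\hat w_a+\hat x_a).
\]
Hence $s_k^2$ takes the value $2/d^2$ with multiplicity $\binom d2$, the value $\kappa_w\kappa_x/(2d^2)$ with multiplicity $d-1$, and the two values $(\kappa_w+o(1))/(2d)$ and $(\kappa_x+o(1))/(2d)$.

If $d,n,m$ are proportional and $n/m\to\gamma$, then $\rho_k(\theta)\to(1+\theta)(\gamma+\theta)/\theta$. Each of the numbers $n\kappa_w/(2d)$ and $n\kappa_x/(2d)$ whose limit exceeds $\sqrt\gamma$ produces an outlier. This agrees with \cite{BP22} for $\lambda_1$, and it locates $\lambda_2$.

If $n\sim m\sim d^2/2$, a different transition appears. For $3\le k=o(n)$ one now has $\rho_k(\theta)\to\rho(\theta)=\theta^3/(\theta-1)^2$, which is minimal at $\theta=3$. Thus $\lambda_{d+2}\to27/4$, while the $d-1$ eigenvalues $\lambda_3,\dots,\lambda_{d+1}$ all converge to $\rho(\max(3,\kappa_w\kappa_x/4))$. They leave the bulk together exactly when $\kappa_w\kappa_x>12$.

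\begin{remark}
The results concern first order locations, not fluctuations, and they do not resolve eigenvalues that are $o(\tau)$. The numbers $s_k$ are a deterministic input. On the sphere they are the absolute Gegenbauer coefficients of $f$, but in general they have no closed form. For finitely many spikes, \eqref{e:var} and \eqref{e:vec} have the form known for linear models from \cite{BBP05,BN12}.
\end{remark}

The proof has three steps.

\paragraph{\it Linearization.} Up to a known constant, the number of eigenvalues of $M$ above a given level is the number of negative eigenvalues of a block matrix with one row for each sample point. Each new row changes this number according to the sign of a Schur complement.

\paragraph{\it A martingale.} We start from a deterministic candidate for the resolvent and insert the sample points at Poisson times. Meanwhile we continuously remove their expected effect. The resolvent is then a martingale, whose incoherence persists and fixes all the signs. The spectral parameter stays real, and monotonicity absorbs the final error.

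This step builds on earlier ideas. Resolvents that are martingales along characteristics are used in \cite{SW19}. Samples are inserted one at a time in the barrier arguments of \cite{SV13,CT18}. A jump process leading from the deterministic equivalent to the resolvent is used in \cite[Section 1.2]{MYZ26}, following Henheik and Knowles. The points specific to our argument are that both samples are inserted together, that the compensator depends on the point, and that an entrywise Gronwall inequality replaces concentration of quadratic forms.

\paragraph{\it Counting at all scales.} After rescaling, any short interval either contains a positive fraction of the eigenvalues or meets a gap of the limiting e.e.d. In a gap, the martingale gives a count which is exact up to a small shift of the level, in the spirit of \cite{BS99}. In both cases the answer depends only on $n$, $m$ and $(\ell_k)$.

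\section{Preliminary steps}\label{s:pre}

From now on $C,c>0$ are constants that may depend on fixed parameters but not on $m$. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-m^{-c}$ for large $m$. Incoherence is invariant under the rescaling $(F,\tau)\mapsto(F/\sqrt t,\tau/t)$.

\subsection{Reduction to finite rank}

Remove from $F$ all terms with $\ell_k$ below a threshold so small that these $\ell_k$ sum to at most $\tau m^{-10}$. W.h.p.\ this changes $Y/\sqrt m$ and $Y_\Lin/\sqrt m$ by at most $\sqrt\tau\,m^{-4}$ in Hilbert--Schmidt norm. So each eigenvalue $\lambda$ changes by $o(\lambda+\tau)$, and the isolated eigenvector in \eqref{e:vec} changes by $o(1)$.

The truncated kernel is still incoherent, with a smaller $\delta$. Indeed the truncation can be absorbed in $g$ for five of the variables in (A2), and it changes the last one by at most $m^{-5}$ in $L^2$. We thus assume that $F$ has finite rank $r$. No estimate will depend on $r$.

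The matrix $Y_\Lin$ is itself of the form $Y$, with $u_k$ and $v_k$ the coordinates of Gaussian vectors. For this kernel, the variables in (A2) are Gaussian polynomials of degree two with second moment at most $2/n$. By hypercontractivity they are negligible. Hence everything proved below for $M$ also applies to $M_\Lin$.

\subsection{Linearization}

Let $\Omega$ be the disjoint union of $\Omega_1$ and $\Omega_2$, with the measure $\Lambda=n_1P_1+n_2P_2$, where $n_1=n$ and $n_2=m$. Let $V=\R^r\oplus\R^r$, with projections $\Pi_1,\Pi_2$. Define $\phi:\Omega\to V$ by $\phi(w)=n^{-1/2}((u_k(w))_k,0)$ and $\phi(x)=m^{-1/2}(0,(v_k(x))_k)$. For a symmetric matrix $G$ on $V$ write $G(y,y')=\phi(y)^\top G\phi(y')$. By orthonormality,
\begin{equation}\label{e:iso}
\int_{\Omega_j}\phi\phi^\top d\Lambda=\Pi_j,\qquad\int_{\Omega_j}G(y,y')^2\Lambda(dy')=\|\Pi_jG\phi(y)\|^2.
\end{equation}
Let $\Phi$ be the matrix with rows $\phi(w_1)^\top,\dots,\phi(w_n)^\top,\phi(x_1)^\top,\dots,\phi(x_m)^\top$. Set
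\[
A=\begin{pmatrix}0&\diag(\sqrt{\ell_k})\\ \diag(\sqrt{\ell_k})&0\end{pmatrix},\qquad
H=\Phi A\Phi^\top=\frac1{\sqrt m}\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix}.
\]
We view $A$ as a direct sum of $r$ blocks of size two. Given nonzero reals $z_1,z_2$ and a symmetric matrix $K$ on $V$, put
\[
Z=\diag(z_1I_n,z_2I_m),\qquad\cL(K)=\begin{pmatrix}Z&\Phi\\\Phi^\top&K\end{pmatrix}.
\]
If $\cL(K)$ is invertible, the lower right block of its inverse is $(K-\Phi^\top Z^{-1}\Phi)^{-1}$. Let $\ind$ denote the number of negative eigenvalues. It is additive under Schur complements, so
\begin{equation}\label{e:ind}
\ind\cL(A^{-1})=\ind(Z-H)+r.
\end{equation}
Let $\cN(\lambda)=\#\{k:\lambda_k(M)>\lambda\}$. For $z_1=z_2=E>0$ we have $\ind(Z-H)=\cN(E^2)$.

\begin{lemma}\label{l:mono}
If $L\le L'$ are symmetric matrices, then $\ind L'\le\ind L$. If both are invertible and the indices agree, then $L'^{-1}\le L^{-1}$.
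\end{lemma}

\begin{proof}
The eigenvalues are nondecreasing along the segment from $L$ to $L'$. In the second case none of them vanishes on the segment, and the derivative of the inverse is nonpositive.
\end{proof}

\subsection{Convergent sequences and stable points}\label{s:conv}

A sequence of incoherent kernels is \emph{convergent} if $\tau$ is bounded, $n/m\to\gamma\in[0,1]$, and the measures $\frac1n\sum_k\frac{\ell_k}{1+\ell_k}\delta_{\ell_k}$ converge weakly on the compact space $[0,\infty]$ to a measure $\nu$. By (A1), every sequence with $\tau$ bounded has a convergent subsequence, and $\nu(\{\infty\})\le1-\delta$. The reduction to finite rank does not change $\nu$. For $\theta\in\mathbb C\setminus\supp\nu$ define
\[
\psi(\theta)=\int\frac{1+t}{\theta-t}\,\nu(dt),\qquad
\alpha(\theta)=\int\frac{t(1+t)}{(\theta-t)^2}\,\nu(dt),\qquad
\rho=\theta(1+\psi)(1+\gamma\psi),
\]
the integrands being extended continuously to $t=\infty$. Put $\beta=-\theta\psi'=\alpha+\psi$. Then
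\begin{equation}\label{e:rho}
\rho'=(1+\psi)(1+\gamma\psi)-\beta(1+\gamma\psi)-\gamma\beta(1+\psi)=(1-\alpha)(1-\gamma\alpha)-\gamma\beta^2.
\end{equation}
A real $\theta\ne0$ outside $\supp\nu$ is \emph{stable} if $\alpha(\theta)<1$ and $\rho'(\theta)>0$. For real $a,b$ with $ab=1/\theta$, set
\begin{equation}\label{e:par}
q_1=\frac\psi a,\qquad q_2=\frac{\gamma\psi}b,\qquad
\Gamma=\begin{pmatrix}\alpha/a^2&\theta\beta\\ \gamma\theta\beta&\gamma\alpha/b^2\end{pmatrix}.
\end{equation}
The matrix $\Gamma$ has nonnegative entries, and it is the Jacobian of $(q_1,q_2)$ with respect to $(a,b)$. By \eqref{e:rho}, the leading principal minors of $I-\Gamma\diag(a^2,b^2)$ are $1-\alpha$ and $\rho'$. Hence \emph{$\theta$ is stable if and only if $\Gamma\diag(a^2,b^2)$ has spectral radius less than one.}

Suppose that $\supp\nu\subset[0,\ell]$. On $(\ell,\infty)$ the functions $\psi$ and $\theta\psi$ are nonnegative, nonincreasing and convex, and hence so is $\rho(\theta)-\theta$. It follows that every $\theta>\ell$ with $\rho'(\theta)>0$ is stable. Indeed $\rho'>0$ on $[\theta,\infty)$, so $\alpha\ne1$ there by \eqref{e:rho}, and $\alpha$ tends to zero at infinity.

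\section{A martingale built from the sample}\label{s:mart}

For an even integer $p\ge4$ let $\chi(s)=s^p/(1+s^{p-2})$. Writing $\hat s=\min(1,|s|)$, we have
\begin{equation}\label{e:chi}
\tfrac12s^2\hat s^{p-2}\le\chi(s)\le s^2\hat s^{p-2},\qquad|\chi''(s)|\le C\hat s^{p-2}.
\end{equation}

\begin{definition}
A deterministic sequence of invertible symmetric matrices $G_0$ on $V$ is \emph{regular with parameters $(q,\Gamma)$} if $\|G_0\|\le C$ and there are fixed $p$, $c_0>0$ and sets $\cB_0\subset\Omega$ such that
\[
\iint\chi(G_0(y,y'))\,\Lambda(dy)\Lambda(dy')+\int_{\cB_0}(1+\|G_0\phi\|^2)\,d\Lambda\le m^{-c_0}
\]
and, uniformly in $y\in\Omega_i\setminus\cB_0$, one has $G_0(y,y)\to q_i$ and $\|\Pi_jG_0\phi(y)\|^2\to\Gamma_{ij}$.
\end{definition}

\begin{proposition}\label{p:flow}
Let $n\ge m^\delta$ and let $G_0$ be regular with parameters $(q,\Gamma)$. Fix reals $z_i\notin\{0,q_i\}$ and put $\omega_i=1/(z_i-q_i)$. Assume that $\Gamma\diag(\omega_1^2,\omega_2^2)$ has spectral radius less than one. Then for every $\eta>0$, w.h.p.\ there is a symmetric matrix $S$ such that:
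\begin{enumerate}
\item[(i)] $\|S-\omega_1\Pi_1-\omega_2\Pi_2\|\le\eta$;
\item[(ii)] $\cL(G_0^{-1}+S)$ is invertible, with index $\ind G_0+n\one_{\omega_1<0}+m\one_{\omega_2<0}$;
\item[(iii)] the lower right block $G$ of its inverse satisfies $P_1\{w:|G(w,w)-q_1|>\eta\}\le m^{-c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat small $\eta$ and to obtain (i) and (iii) with a fixed multiple of $\eta$ in place of $\eta$. Let $T=1+\eta$. Let $\Gamma_\eta$ be $\Gamma$ with $2\eta$ added to each entry, and let $Q=\diag((|z_i-q_i|-2\eta)^{-2})$. For small $\eta$ the spectral radius of $T\Gamma_\eta Q$ is less than one. Hence
\[
R(t)=(I-t\Gamma_\eta Q)^{-1}\Gamma_\eta
\]
is bounded on $[0,T]$, has nonnegative entries, and solves $R'=RQR$.

\smallskip\noindent\emph{Step 1: the process.}
For $i=1,2$, let the $n_i$ sample points in $\Omega_i$ arrive at the first $n_i$ jump times of an independent Poisson process of rate $n_i$. Call the last of these times $T_i$. The point process $\mathcal P$ of arrivals has compensator $\Lambda_t(du)dt$, where $\Lambda_t$ is the restriction of $\Lambda$ to those $\Omega_i$ with $t\le T_i$.

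Given a path $(G_t)$ and a point $y\in\Omega_i$, define its deviation
\[
D_t(y)=\sup_{s\le t}\max\Bigl\{|G_s(y,y)-q_i|,\ \max_{j}\bigl(\|\Pi_jG_s\phi(y)\|^2-R_{ij}(s)+2\eta\bigr)\Bigr\}.
\]
Let $\sigma'_y\le\sigma_y$ be the first times at which $D_t(y)\ge\eta$ and $D_t(y)\ge2\eta$. We call $y$ \emph{alive} at times $t<\sigma_y$. An alive point satisfies $\|\Pi_jG_t\phi(y)\|^2\le R_{ij}(t)\le C$.

Fix a Lipschitz function $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,\infty)$. For $u\in\Omega_i$ put
\[
\omega_t(u)=\frac{\zeta(D_t(u))}{z_i-G_t(u,u)},\qquad\Delta_t(u)=\omega_t(u)\,G_t\phi(u)\phi(u)^\top G_t,
\]
both being zero if $u$ is not alive. Thus $\omega_t(u)^2\le Q_{ii}$ and $\|\Delta_t(u)\|\le C$. Define $G_t$ by
\begin{equation}\label{e:sde}
G_t=G_0+\int_0^t\!\!\int\Delta_{s-}(u)\,\bigl(\mathcal P(ds,du)-\Lambda_s(du)ds\bigr).
\end{equation}
On bounded sets of paths, $\Delta_t(u)$ is Lipschitz for the supremum norm, with a constant proportional to the integrable function $1+\|\phi(u)\|^2$. Picard iteration between arrivals therefore gives a unique solution. It is a martingale, bounded by $Cm$. For a smooth function $\Psi$, the process $\Psi(G_t)$ is the sum of a compensated jump martingale and a drift of rate
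\begin{equation}\label{e:drift}
\int\bigl[\Psi(G_t+\Delta_t(u))-\Psi(G_t)-\Psi'(G_t)\Delta_t(u)\bigr]\Lambda_t(du).
\end{equation}

\smallskip\noindent\emph{Step 2: the operator norm.}
Take $\Psi(G)=\Tr G^{2k}$ and write $v=G\phi(u)$ for an alive point $u$. The integrand in \eqref{e:drift} is a sum of terms $\omega^j\prod_{l\le j}v^\top G^{a_l}v$ with $2\le j\le2k$ and $\sum a_l=2k-j$. Since $\|v\|\le C$, H\"older's inequality bounds each term by $C_kv^\top|G|^{2k-j}v$. By \eqref{e:iso} its integral is at most
\[
C_k\Tr|G|^{2k-j+2}\le C_k(\Tr G^2+\Tr G^{2k}).
\]
Regularity gives $\Tr G_0^2=\int\|G_0\phi\|^2d\Lambda\le Cm$. By Gronwall's lemma, first for $k=1$, we get $\E\Tr G_T^{2k}\le C_km$. Doob's inequality with $k$ large then gives, for any fixed $c>0$ and large $m$,
\begin{equation}\label{e:norm}
\PP\Bigl(\sup_{t\le T}\|G_t\|>m^c\Bigr)\le m^{-10}.
\end{equation}

\smallskip\noindent\emph{Step 3: the entries stay small.}
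Let
\[
h(t)=\E\iint\chi\bigl(G_{t\wedge\sigma_y\wedge\sigma_{y'}}(y,y')\bigr)\Lambda(dy)\Lambda(dy'),
\]
which is finite. Put $e_0=G(y,y')$, $e_1=G(y,u)$ and $e_2=G(u,y')$. An arrival at $u$ adds $\omega e_1e_2$ to $e_0$. We have $\min(1,|e_1e_2|)\le\max(\hat e_1,\hat e_2)$. So by \eqref{e:chi} and Taylor's formula, the integrand in \eqref{e:drift} for $\chi(e_0)$ is at most
\[
Ce_1^2e_2^2\bigl(\hat e_0^{p-2}+\hat e_1^{p-2}+\hat e_2^{p-2}\bigr)\le C\bigl(\chi(e_0)e_2^2+\chi(e_1)e_2^2+\chi(e_2)e_1^2\bigr).
\]
Here we used $e_1^2\hat e_0^{p-2}\le2\chi(e_0)+2\chi(e_1)$. Only triples of alive points contribute to $h'$. Integrate the three terms first in $u$, $y'$ and $y$ respectively, using \eqref{e:iso}. This gives $h'\le Ch$, and so $h\le Cm^{-c_0}$ on $[0,T]$.

Put $\e=m^{-c_0/(2p)}$ and
\[
L(y)=\E\int_0^{T\wedge\sigma_y}\!\!\int_{u\text{ alive}}\bigl(1+G_t(y,u)^2\bigr)\one_{|G_t(y,u)|>\e}\,\Lambda(du)dt.
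\]
Since $(1+s^2)\one_{|s|>\e}\le4\e^{-p}\chi(s)$, we obtain
\begin{equation}\label{e:L}
\int L\,d\Lambda\le Cm^{-c_0/2}.
\end{equation}

\smallskip\noindent\emph{Step 4: few points deviate.}
Fix $y\in\Omega_i\setminus\cB_0$ and stop at time $\sigma_y$. The process $G_t(y,y)$ is a martingale with jumps $\omega G(y,u)^2$. The process $\|\Pi_jG_t\phi(y)\|^2$ has jumps
\begin{equation}\label{e:jump}
2\omega\,G(y,u)\langle G\phi(y),\Pi_jG\phi(u)\rangle+\omega^2G(y,u)^2\|\Pi_jG\phi(u)\|^2.
\end{equation}
Its drift rate is the integral of the second term. By \eqref{e:iso} this is at most $\sum_lR_{il}Q_{ll}R_{lj}=R'_{ij}$. Since $D_0(y)=o(1)$, the event $\sigma_y'\le T$ forces one of the three martingale parts to move by at least $\eta/2$.

Split each of these martingales according to whether $|G_{t-}(y,u)|>\e$. The part with large entries has expected total variation at most $CL(y)$. Stop the other part when $\|G_t\|$ exceeds $\e^{-1/2}$. Its jumps are at most $C\e$. By \eqref{e:iso}, its predictable quadratic variation grows at rate at most
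\[
C\e^2\bigl(\|G\Pi_jG\phi(y)\|^2+\|G\phi(y)\|^2\bigr)\le C\e.
\]
A martingale with jumps at most $a$ and predictable quadratic variation at most $v$ moves by $x$ with probability at most $2e^{-x^2/(2v+2ax)}$. This is Freedman's inequality, see \cite[Appendix B]{SW86}. Together with \eqref{e:norm}, it gives
\begin{equation}\label{e:dev}
\PP(\sigma'_y\le T)\le CL(y)+Cm^{-10}.
\end{equation}

Let $\cB=\cB_0\cup\{y:\sigma'_y\le T\}$. We claim that
\begin{equation}\label{e:bad}
\E\int_\cB(1+\|G_T\phi\|^2)\,d\Lambda\le m^{-c}.
\end{equation}
By \eqref{e:jump}, the process $e^{-Ct}\|G_t\phi(y)\|^2$ is a supermartingale for every $y$, alive or not. This handles $\cB_0$. Now let $y\notin\cB_0$. It is alive before $\sigma_y'$. Hence $\|G_{\sigma_y'}\phi(y)\|^2\le C$, unless an alive point $u$ with $|G_{\sigma_y'-}(y,u)|>\e$ arrives at that time. In that case the bound is $C(1+G_{\sigma_y'-}(y,u)^2)$. Optional stopping gives
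\[
\E\bigl[\|G_T\phi(y)\|^2\one_{\sigma_y'\le T}\bigr]\le C\,\PP(\sigma_y'\le T)+CL(y).
\]
Now \eqref{e:bad} follows from \eqref{e:L} and \eqref{e:dev}.

\smallskip\noindent\emph{Step 5: the index.}
The expected number of arrivals $(t,u)$ with $t\le T$ and $D_{t-}(u)>\eta$ is at most $T\,\E\Lambda(\cB)$. So w.h.p.\ there is no such arrival, $|T_i-1|\le\eta$ for $i=1,2$, and the integral in \eqref{e:bad} is at most $m^{-c}$ for a smaller $c$. We work on this event.

Let $\Phi_t$ and $Z_t$ be the parts of $\Phi$ and $Z$ corresponding to the points that have arrived by time $t$. Put
\[
S_t=\int_0^t\!\!\int\omega_s(u)\phi(u)\phi(u)^\top\Lambda_s(du)ds,\qquad
\cL_t=\begin{pmatrix}Z_t&\Phi_t\\\Phi_t^\top&G_0^{-1}+S_t\end{pmatrix}.
\]
We claim that $G_t$ is invertible and
\[
G_t^{-1}=G_0^{-1}+S_t-\Phi_t^\top Z_t^{-1}\Phi_t.
\]
Between arrivals, \eqref{e:sde} reads $G'=-GS'G$. This preserves invertibility and gives $(G^{-1})'=S'$. At an arrival we have $\zeta=1$, so the jump in \eqref{e:sde} is the Sherman--Morrison formula for subtracting $\phi(u)\phi(u)^\top/z_i$ from $G^{-1}$. This proves the claim.

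Hence $\cL_t$ is invertible, and its index is constant between arrivals. An arrival at $u\in\Omega_i$ adds a row and a column with Schur complement $z_i-G_{t-}(u,u)$, which has the sign of $\omega_i$. Thus (ii) holds with $S_T$ in place of $S$.

It remains to correct $S_T$ on $\cB$. We have $S_T=\int s\,\phi\phi^\top d\Lambda$ for a bounded function $s$, with $s=\omega_i+O(\eta)$ on $\Omega_i\setminus\cB$. Define $S$ by replacing $s$ with $\omega_i$ on $\cB\cap\Omega_i$. Then (i) follows from \eqref{e:iso}. Moreover $S-S_T=U^*BU$, where $B$ is a bounded multiplication operator and $U:V\to L^2(\cB,\Lambda)$ is the contraction $v\mapsto\langle\phi(\cdot),v\rangle$. We have
\[
\|UG_T\|_{\rm HS}^2=\int_\cB\|G_T\phi\|^2d\Lambda\le m^{-c}.
\]
So $G_T^{-1}+t(S-S_T)$ is invertible for $0\le t\le1$, and (ii) follows. Finally
\[
G-G_T=-(UG_T)^*(I+BUG_TU^*)^{-1}B\,(UG_T)
\]
has trace norm at most $Cm^{-c}$. By \eqref{e:iso} this norm bounds $\int|G(y,y)-G_T(y,y)|\,\Lambda(dy)$. Since $|G_T(w,w)-q_1|<\eta$ outside $\cB$, Markov's inequality gives (iii).
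\end{proof}

\section{Counting eigenvalues}\label{s:count}

Throughout this section we consider a convergent sequence, in the sense of Section \ref{s:conv}.

\subsection{The initial condition}

Let $\theta\ne0$ be real and outside $\supp\nu$. Let $ab=1/\theta$ and $J=a\Pi_1+b\Pi_2$. We would like to start from $(A^{-1}-J)^{-1}$, but $o(n)$ of the $\ell_k$ may be close to the pole $\theta$. Fix $0<\e<|\theta|/2$ so small that $[\theta-\e,\theta+\e]$ misses $\supp\nu$. Put $\tilde\ell=\theta-\e$ if $|\ell-\theta|<\e$, and $\tilde\ell=\ell$ otherwise. Define $\tilde A$ from the $\tilde\ell_k$, and let $G_0=(\tilde A^{-1}-J)^{-1}$. Then
\begin{equation}\label{e:G0}
\|G_0^{-1}+J-A^{-1}\|\le C_\theta\,\e,\qquad
G_0=\bigoplus_k\frac1{1-\tilde\ell_k/\theta}\begin{pmatrix}b\tilde\ell_k&\tilde\ell_k^{1/2}\\ \tilde\ell_k^{1/2}&a\tilde\ell_k\end{pmatrix}.
\end{equation}

\begin{lemma}\label{l:reg}
The matrix $G_0$ is regular, with the parameters \eqref{e:par}.
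\end{lemma}

\begin{proof}
Call $g_{ij}(\ell_k)$ the entries of the $k$-th block. They are bounded. Since $\tau$ is bounded, each of the functions
\[
g_{11},\qquad g_{22},\qquad g_{ij}^2,\qquad g_{12}-\sqrt\ell\,\one_{\ell\le\tau}
\]
is at most $C\ell/(\ell+\tau)$ in absolute value. By (A2), on each $\Omega_i\times\Omega_j$ the kernel $G_0(y,y')$ is a sum of at most two bounded multiples of negligible variables. Such a variable satisfies $\E\chi(C\xi)\le C(m^{-p\delta}+m^{-2-\delta})$. Taking $p\ge3/\delta$ gives the bound on the double integral.

On $\Omega_1$ we have
\[
G_0(w,w)=\frac1n\sum_kg_{11}(\ell_k)u_k(w)^2,\qquad\|\Pi_jG_0\phi(w)\|^2=\frac1n\sum_kg_{1j}(\ell_k)^2u_k(w)^2,
\]
and similarly on $\Omega_2$. By the definition of $\nu$, the means of these quantities converge to the values \eqref{e:par}. By (A2), each differs from its mean by a bounded multiple of a negligible variable $\xi$. Let $\cB_0$ be the set where one of these $\xi$ exceeds $m^{-\delta/4}$ in absolute value. Then $P_i(\cB_0)\le Cm^{-2-\delta/2}$ and $\E(|\xi|-m^{-\delta})_+\le m^{-1-\delta/2}$. Hence $\int_{\cB_0}(1+\|G_0\phi\|^2)d\Lambda\le Cm^{-\delta/2}$.
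\end{proof}

Suppose now that $\theta$ is stable and $\rho(\theta)\ne0$. Put
\begin{equation}\label{e:z}
z_1=\frac1a+q_1=\frac{1+\psi}a,\qquad z_2=\frac1b+q_2=\frac{1+\gamma\psi}b,\qquad\text{so that }z_1z_2=\rho(\theta).
\end{equation}
For small $\eta>0$, Proposition \ref{p:flow} applies at the shifted parameters $z_i^\pm=z_i\pm\eta$. There $\omega_1^\pm=(1/a\pm\eta)^{-1}$ has the sign of $a$, and $\omega_1^++c\eta\le a\le\omega_1^--c\eta$. The same holds for $\omega_2^\pm$ and $b$. Choose $\e$ much smaller than $\eta$, and apply the proposition with accuracy $\e$. By \eqref{e:G0}, w.h.p.\ the resulting matrices $S^\pm$ satisfy
\begin{equation}\label{e:sand}
G_0^{-1}+S^+\le A^{-1}\le G_0^{-1}+S^-.
\end{equation}
The next two lemmas follow from this inequality.

\subsection{Counting at a stable point}

\begin{lemma}\label{l:count}
Let $\theta$ be stable with $\rho(\theta)>0$, and let $\eta'>0$. There is an integer $j$, determined by $n,m,(\ell_k),\theta$ and $\eta'$, such that w.h.p.
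\[
\cN(\rho(\theta)+\eta')\le j\le\cN(\rho(\theta)-\eta').
\]
If $\theta>0$ lies to the right of $\supp\nu$, then $j=\#\{k:\ell_k\ge\theta+\e\}$ for some fixed $\e\in(0,\eta')$.
\end{lemma}

\begin{proof}
Take $E=\sqrt{\rho(\theta)}$, $a=(1+\psi)/E$ and $b=(1+\gamma\psi)/E$. Then $ab=1/\theta$ and $z_1=z_2=E$. Combining \eqref{e:ind}, \eqref{e:sand}, Lemma \ref{l:mono} and Proposition \ref{p:flow}(ii), we get
\[
\cN((E+\eta)^2)\le j\le\cN((E-\eta)^2),\qquad j=\ind G_0-r+n\one_{a<0}+m\one_{b<0}.
\]
Take $\eta$ small. In the last case of the lemma $a,b>0$. The $k$-th block of $G_0$ then has index two if $\tilde\ell_k>\theta$, and index one otherwise.
\end{proof}

\subsection{The limiting e.e.d.\ and its gaps}

\begin{lemma}\label{l:bulk}
There is a nonzero measure $\mu$ on $[0,\infty)$ of mass at most one, determined by $\nu$ and $\gamma$, with the following properties. For every $h\in C_c[0,\infty)$ and $\eta>0$, w.h.p.\ $|\frac1n\Tr h(M)-\int h\,d\mu|\le\eta$. For all sufficiently negative $\theta$,
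\begin{equation}\label{e:st}
\int\frac{\mu(d\lambda)}{\rho(\theta)-\lambda}=\frac{1+\psi(\theta)}{\rho(\theta)}.
\end{equation}
\end{lemma}

\begin{proof}
As $\theta\to-\infty$ we have $\psi\to-\nu(\{\infty\})>-1$, so $\rho\to-\infty$. For sufficiently negative $\theta$ we have $-1<\psi\le0$, $\beta\le0$ and $\alpha\le-\psi<1$. So $\theta$ is stable by \eqref{e:rho}. Take $E=\sqrt{-\rho(\theta)}$, $a=(1+\psi)/E>0$ and $b=-(1+\gamma\psi)/E<0$. Then $z=(E,-E)$ and $\ind G_0=r$.

Whenever $z_1>0>z_2$, the matrix $Z-H$ has index $m$ and $\|(Z-H)^{-1}\|\le1/\min_i|z_i|$. So at $z^\pm$, both $\cL(A^{-1})$ and $\cL(G_0^{-1}+S^\pm)$ are invertible with index $m+r$. Let $G^z$ be the lower right block of $\cL(A^{-1})^{-1}$, and let $w_0\sim P_1$ be a new independent point. By \eqref{e:sand}, Lemma \ref{l:mono} and Proposition \ref{p:flow}(iii), w.h.p.
\[
G^{z^+}(w_0,w_0)\le q_1+\eta,\qquad G^{z^-}(w_0,w_0)\ge q_1-\eta.
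\]
Add $w_0$ to the sample, and call the enlarged matrices $H'$ and $M'$. The diagonal entry of $(Z-H')^{-1}$ at $w_0$ is
\[
\frac1{z_1-G^z(w_0,w_0)}=(z_1-M'/z_2)^{-1}_{00}>0.
\]
By \eqref{e:z} it is at most $a$ at $z^+$ and at least $a$ at $z^-$. It is Lipschitz in $z$, so w.h.p.\ $E(E^2+M')^{-1}_{00}=a+O(\eta)$. The diagonal entries are bounded and exchangeable. Markov's inequality and interlacing then give, w.h.p.,
\[
\tfrac1n\Tr(E^2+M)^{-1}=a/E+O(\eta).
\]
Thus every vague limit point $\mu$ of the expected e.e.d.\ satisfies \eqref{e:st}. The functions $(E^2+\lambda)^{-1}$ with $E$ large span a dense subspace of $C_0[0,\infty)$, and the lemma follows.
\end{proof}

The next lemma is an analogue of the description of the support in \cite{SC95}.

\begin{lemma}\label{l:gap}
Every open interval $I\subset(0,\infty)$ with $\mu(I)=0$ contains $\rho(\theta)$ for some stable $\theta$. Suppose that $\mu$ and $\nu$ have bounded supports, and let $\lambda_+=\max\supp\mu$. Then every $\lambda>\lambda_+$ equals $\rho(\theta_\lambda)$ for a stable $\theta_\lambda>0$ to the right of $\supp\nu$, and $\theta_\lambda$ is strictly increasing in $\lambda$.
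\end{lemma}

\begin{proof}
Define
\[
a(z)=\frac12\int\Bigl(\frac1{z-\sqrt\lambda}+\frac1{z+\sqrt\lambda}\Bigr)\mu(d\lambda),\qquad
b(z)=\gamma a(z)+\frac{1-\gamma}z,\qquad\Theta=\frac1{ab}.
\]
Both $a$ and $b$ map the upper half-plane into the lower one, so $\Theta$ avoids $[0,\infty)$ there. By \eqref{e:st}, the identities
\begin{equation}\label{e:fix}
za=1+\psi(\Theta),\qquad zb=1+\gamma\psi(\Theta),\qquad\rho(\Theta)=z^2
\end{equation}
hold for $z=iE$ with $E$ large. They therefore hold on the whole upper half-plane, and $\Theta$ is not constant.

Near the real interval $\sqrt I$, the functions $a$ and $b$ are analytic. On it they are real, with negative derivatives. Choose $E\in\sqrt I$ with $ab\ne0$ and $\Theta'\ne0$, and put $\theta=\Theta(E)$. Then $\Theta$ is locally invertible at $E$ and preserves the real axis. By \eqref{e:fix}, $\psi$ has continuous real boundary values near $\theta$. By Stieltjes inversion, $\theta\notin\supp\nu$.

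So \eqref{e:z} holds with $z_1=z_2=z$ for real $z$ near $E$. Differentiating it shows that the positive vector $y=(-a'/a^2,-b'/b^2)^\top$ satisfies
\[
y=(1,1)^\top+\Gamma\diag(a^2,b^2)\,y.
\]
Hence the spectral radius of $\Gamma\diag(a^2,b^2)$ is less than one, and $\theta$ is stable.

On $(\sqrt{\lambda_+},\infty)$, the functions $a$ and $b$ are positive and decrease to zero. So the argument applies at every point, and $\Theta$ increases to infinity while avoiding $\supp\nu$. Take $\theta_\lambda=\Theta(\sqrt\lambda)$.
\end{proof}

\section{Proof of main results}\label{s:main}

\subsection{Proof of Theorem \ref{t:all}}

Fix $\e\in(0,1)$ and let $\cN_\Lin$ be the counting function of $M_\Lin$. We claim that, for large $m$ and every deterministic $\lambda\ge\e\tau$, the inequalities
\begin{equation}\label{e:cmp}
\cN((1+\e)\lambda)\le\cN_\Lin(\lambda),\qquad\cN_\Lin((1+\e)\lambda)\le\cN(\lambda)
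\end{equation}
hold with probability at least $1-(\log m)^{-2}$.

Suppose that this fails along a sequence $\lambda=\lambda^{(m)}$. Rescale so that $\lambda=1$ and $\tau\le1/\e$, and pass to a convergent subsequence. The measure $\mu$ is the same for the two models. Let $I=(1,1+\e)$.
\begin{itemize}
\item If $\mu(I)>0$, there are $h_1,h_2\in C_c[0,\infty)$ with $h_1\ge\one_{[0,1]}$, $h_2\le\one_{[0,1+\e]}$ and $\int h_1d\mu<\int h_2d\mu$. Lemma \ref{l:bulk} then gives \eqref{e:cmp} w.h.p.
\item If $\mu(I)=0$, Lemmas \ref{l:gap} and \ref{l:count} give an integer $j$ with $\cN(1+\e)\le j\le\cN(1)$ w.h.p. The same $j$ serves for $\cN_\Lin$, so again \eqref{e:cmp} holds w.h.p.
\end{itemize}
Both cases contradict the choice of the sequence, which proves the claim.

Apply the claim to the $O(\log m)$ points $\e\tau(1+\e)^i$, $i\ge0$, that lie below $2\tau m^{2/\delta}$. Since $\E\Tr M=\E\Tr M_\Lin=\sum_k\ell_k$, condition (A1) shows that both spectra lie below $\tau m^{2/\delta}$ with probability tending to one. Use \eqref{e:cmp} at the smallest of these points which is at least $\lambda_k(M_\Lin)$. With probability tending to one we obtain
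\[
\lambda_k(M)\le(1+\e)^2\max\bigl(\lambda_k(M_\Lin),\e\tau\bigr)\quad\text{for all }k,
\]
and the same with the two matrices exchanged. As $\e$ is arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem \ref{t:top}}

Rescale so that $\ell_k+\tau=1$. It suffices to treat a convergent subsequence with $\ell_k\to\ell$. Since $k=o(n)$, we have $\supp\nu\subset[0,\ell]$, and $\rho_k\to\rho$ locally uniformly on $(\ell,\infty)$. The functions $\rho_k(\theta)-\theta$ are nonnegative and nonincreasing on $(\ell_k,\infty)$. It follows that
\[
\inf_{\theta>\ell_k}\rho_k(\theta)\longrightarrow\rho_*:=\inf_{\theta>\ell}\rho(\theta).
\]

\paragraph{\it Upper bound.} By convexity, there are points $\theta>\ell$ with $\rho'(\theta)>0$ and $\rho(\theta)$ arbitrarily close to $\rho_*$. They are stable by Section \ref{s:conv}. At such a point, Lemma \ref{l:count} has $j\le k-1$ for large $m$. Hence $\lambda_k(M)\le\rho_*+o_\PP(1)$. In particular $\supp\mu\subset[0,\rho_*]$.

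\paragraph{\it Lower bound.} Since $k=o(n)$, Lemma \ref{l:bulk} gives $\lambda_k(M)\ge\lambda_+-o_\PP(1)$. This suffices if $\lambda_+=\rho_*$. Otherwise let $\lambda_+<\lambda<\rho_*$. The point $\theta_\lambda$ of Lemma \ref{l:gap} satisfies $\theta_\lambda\le\ell$, by the definition of $\rho_*$. As this holds for all such $\lambda$ and $\theta_\lambda$ is strictly increasing, $\theta_\lambda<\ell$. So Lemma \ref{l:count} has $j\ge k$ when $\eta'$ is small, and $\lambda_k(M)\ge\lambda-\eta'$ w.h.p. This proves \eqref{e:var}.

\paragraph{\it The eigenvector.} Under the additional assumptions, $\ell>0$ lies strictly to the right of $\supp\nu$. We have $\psi_k\to\psi$ on a complex neighborhood of $\ell$, and $\rho'(\ell)>0$. All $\theta$ near $\ell$ are stable. Lemma \ref{l:count}, applied on both sides of $\ell$, shows that $\lambda_k(M)\to\rho(\ell)$ and that the other eigenvalues stay at a distance at least $c$ from it.

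For a small fixed $t$, let $H_t=H+t\,(\mathbf u_k,0)(\mathbf u_k,0)^\top$. Then $H_t=\Phi A_t\Phi^\top$, where $A_t$ is $A$ with $t$ placed in the upper left corner of the $k$-th block. Its index is still $r$. For $\theta$ near $\ell$ take $a=a(\theta)$ and $b$ as in the proof of Lemma \ref{l:count}, and suppose that $at+\ell/\theta\ne1$. The $k$-th block of $A_t^{-1}-J$ has upper left entry $-a<0$ and determinant $(at+\ell_k/\theta-1)/\ell_k$.

The value $\ell_k$ is simple and at least $c\tau$, and no other $\ell_j$ is near $\theta$. So the proofs of Lemmas \ref{l:reg} and \ref{l:count} apply to $H_t$, with $G_0=(A_t^{-1}-J)^{-1}$. They give $j=k$ if $at+\ell/\theta>1$, and $j=k-1$ otherwise. Hence the $k$-th largest eigenvalue of $H_t$ converges in probability to $\sqrt{\rho(\theta(t))}$, where $\theta(t)$ is the solution of $a(\theta)t+\ell/\theta=1$ near $\ell$. Since $\theta'(0)=a(\ell)\ell$, this limit is
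\[
\sqrt{\rho(\ell)}+\frac t2\cdot\frac{\rho'(\ell)}{1+\gamma\psi(\ell)}+O(t^2).
\]
On the other hand $\E\|\mathbf u_k\|^2=1$, and the first component of the relevant unit eigenvector of $H$ is $\mathbf e_k/\sqrt2$. By perturbation theory for an isolated eigenvalue, the same eigenvalue of $H_t$ equals
\[
\sqrt{\lambda_k(M)}+\frac t2\langle\mathbf e_k,\mathbf u_k\rangle^2+O(t^2\|\mathbf u_k\|^4).
\]
Letting $m\to\infty$ and then $t\to0$ gives \eqref{e:vec}.\qed

\subsection{Proof of Theorem \ref{t:mod}}

Write $F_w=F(w,\cdot)\in L^2(P_2)$ and $F_x=F(\cdot,x)\in L^2(P_1)$. In this subsection $O(\cdot)$ denotes a bound in $L^p$ for every $p$. The polynomial regimes rest on the following criterion.

\begin{lemma}\label{l:crit}
Suppose that $n\ge m^c$ and $F=O(1)$. Suppose that, uniformly over symmetric operators with $\|B\|\le1$,
\begin{equation}\label{e:weak}
\langle F_w,BF_w\rangle-\E\langle F_w,BF_w\rangle=O(m^{-c}),
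\end{equation}
and likewise for $F_x$. Then $F$ is incoherent at level $\tau=1+2\|F\|_2^2$.
\end{lemma}

\begin{proof}
Condition (A1) holds because $\sum_k\ell_k=n\|F\|_2^2\le n\tau/2$. For (A2) it suffices to show that each variable is $O(m^{-c'})$ for some $c'>0$. The first is the left side of \eqref{e:weak} with $B=\sum_k(g_k/\ell_k)\,v_k\otimes v_k$.

Next consider $\xi=\frac1n\sum_kg_ku_k(w)t_k$, where $t_k$ is $u_k(w')$ or $v_k(x)$. Assume only that $|g_k|\le\min(\ell_k,\sqrt{\ell_k})$. The quantity $L^2=\sum_ks_k^2t_k^2$ equals $\|F_{w'}\|^2$ or $\|F_x\|^2$, so it is $O(1)$. We have
\[
\xi=\langle F_w,e\rangle,\qquad e=\sum_k\frac{g_k}{\ell_k}s_kt_kv_k,\qquad\|e\|\le L,\qquad\E_w\xi^2\le\frac{L^2}n.
\]
Apply \eqref{e:weak} conditionally on $e$, with $B$ the projection on $e$. This gives $\xi^2=O(m^{-c})$.

By symmetry between $w$ and $x$, and since $n\le m$, this treats all the variables but the last. The last one is $F/\sqrt{m\tau}-\sqrt{n/m}\,\xi$, with $t_k=v_k(x)$ and $g_k=\sqrt{\ell_k/\tau}\,\one_{\ell_k>\tau}$.
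\end{proof}

\paragraph{\it Case (a).} Put $t=\langle w,x\rangle/\sqrt d$. Rosenthal's inequality gives $t=O(1)$, so $F=O(1)$. Mollify $f$ on the scale $\e=d^{-1/32}$. This changes $Q=\langle F_w,BF_w\rangle$ by $O(\e^c)$. So we may assume that $f,f',f''$ are bounded by $K(1+|t|)^C$, with $K=C\e^{-2}$.

Resample the $l$-th coordinate of $w$. Call $h_l$ its increment and $Q_l$ the new value of $Q$. By Taylor's formula,
\[
Q_l-Q=\frac{2h_l}{\sqrt d}\langle BF_w,x_lf'(t)\rangle+O(K^2/d),
\]
where $x_l$ is the $l$-th coordinate of $x$ and the scalar product is that of $L^2(P_2)$. By duality and H\"older's inequality,
\[
\sum_l\langle BF_w,x_lf'(t)\rangle^2=\sup_{\|y\|=1}\langle BF_w,\langle y,x\rangle f'(t)\rangle^2\le C\|F_w\|^2\|f'(t)\|^2_{L^4(P_2)}=O(K^4).
\]
Since $\max_lh_l^2=O(\sqrt d)$, we get $\sum_l(Q_l-Q)^2=O(K^4/\sqrt d)$. The Efron--Stein inequality for moments \cite[Theorem 2]{BBLM05} gives $\|Q-\E Q\|_p^2\le C_p\|\sum_l(Q_l-Q)^2\|_{p/2}$. Hence $Q-\E Q=O(d^{-1/8})$. The same holds for $F_x$, and Lemma \ref{l:crit} applies because $m\le d^C$.

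\paragraph{\it Case (b).} Conditioning on $x$ shows that $F=O(1)$. Let $K=d^{1/2-c}$. The assumptions give $\|\E ww^\top\|\le C$ and $\|\E xx^\top\|\le CK^2$. Since $f$ is Lipschitz, the map $w\mapsto F_w$ is $CK/\sqrt d$-Lipschitz and the map $x\mapsto F_x$ is $C/\sqrt d$-Lipschitz. For $0\le B\le1$, the norms $\|B^{1/2}F_w\|$ and $\|B^{1/2}F_x\|$ therefore fluctuate by $O(d^{-c})$. They are $O(1)$, so their squares fluctuate by $O(d^{-c})$ too. Splitting a general $B$ into its positive and negative parts gives \eqref{e:weak}.

\paragraph{\it Case (c).} Again $F=O(1)$. When $m$ is exponential in $d$, concentration of measure is too weak to give \eqref{e:weak}, so we check (A2) directly. We use standard facts on spherical harmonics, see \cite[Chapter 2]{AH12}. Let $N_j$ be the dimension of the space of harmonics of degree $j$. Let $C_j$ be the Gegenbauer polynomial, normalized by $C_j(1)=1$, so that $|C_j|\le1$ on $[-1,1]$. With $t=\langle w,x\rangle/d$ we have $F=\sum_jf_jN_jC_j(t)$. The singular values are the $|f_j|$, with multiplicities $N_j$.

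By the addition formula, the two variables in (A2) that involve squares vanish. The last variable contains the term $F/\sqrt{m\tau}=O(m^{-1/3})$. Apart from this term, each of the four other variables is distributed as $\sum_je_jC_j(t)$, where
\[
\sum_j|e_j|\le m^{o(1)},\qquad|e_j|\le m^{o(1)}\sqrt{N_j/n}.
\]
For three of them this follows from (A1) and $|e_j|\le|g(nf_j^2)|N_j/n$. For the last, $e_j=-f_jN_j\one_{nf_j^2>\tau}/\sqrt{m\tau}$. We then use $\sum_jf_j^2N_j=\|F\|_2^2$, the bound $\sum_{nf_j^2>\tau}N_j\le2n$ from (A1), and the Cauchy--Schwarz inequality.

For large $d$ we have $N_j\ge j^4$ for all $j$. So the degrees with $N_j\le\sqrt n$ contribute at most $m^{o(1)}n^{-1/8}$. It remains to find a fixed $p$ such that
\begin{equation}\label{e:geg}
\E\,C_j(t)^{2p}\le m^{-5}\quad\text{whenever }N_j>\sqrt n.
\end{equation}
Indeed \eqref{e:geg} then holds for all larger $p$. By Minkowski's inequality each variable in (A2) then has a moment of some fixed order below $m^{-3}$, and is negligible.

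Laplace's formula states that $C_j(t)=\E(t+i\sqrt{1-t^2}\,U)^j$, where $U$ is a coordinate of a uniform point of the unit sphere of $\R^{d-1}$. The variable $t^2+(1-t^2)U^2$ has the law $\mathrm{Beta}(1,d/2-1)$. By Jensen's inequality,
\[
\E\,C_j(t)^{2p}\le\prod_{l=1}^{jp}\frac l{l-1+d/2}.
\]
Choose $p_1$ with $n^{-p_1/4}\le m^{-5}$. If $j\le d/(8ep_1^2)$, take $p=p_1$. Since $N_j\le(2ed/j)^j$, the product is at most $(2jp/d)^{jp}\le N_j^{-p/2}\le m^{-5}$. If $j>d/(8ep_1^2)$, put $h=\lfloor d/2\rfloor-1$. The product is at most $\binom{jp+h}h^{-1}\le(4ep_1^2/p)^h$. Since $m\le e^{Cd}$, this is below $m^{-5}$ for a large fixed $p$. This proves \eqref{e:geg} and the theorem.\qed

\end{document}
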